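# Lossless transfer of intrinsic localized vibrational energy by slowly varying impurities

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is proved, for the envelope equations of a lattice with onsite and intersite anharmonicity, that any stable nodeless intrinsic localized mode can be moved to any other site with arbitrarily small loss. The mode may be hard or soft, of any amplitude, and in any dimension. An impurity is created at the destination and slowly cross-faded to the origin, whereupon the impurity and the mode exchange places. The cycle needs no feedback, and its loss tends to zero even with a small fixed error in the impurity profile or the mode amplitude.

PACS. 05.45.-a Nonlinear dynamics and nonlinear dynamical systems

PACS. 63.20.Pw Localized modes

PACS. 85.85.+j Micro- and nano-electromechanical systems (MEMS/NEMS) and devices

Nonlinearity and discreteness allow a perfect lattice to hold vibrational energy in an intrinsic localized mode (ILM), or discrete breather [1,2]. Sato et al. [3] moved such modes along cantilever arrays with a laser-induced impurity and suggested that similar control should be possible in any nonlinear lattice. Later experiments examined the mechanism of the induced hopping [4,5], and simulations showed that broad, small-amplitude modes can be dragged with little loss [6]. Large amplitudes are the difficulty: in slowly modulated lattices, self-trapping arrests the transport [7,8]. Complete adiabatic transfer has been obtained in double wells and two-waveguide couplers [9–11], and driving potentials for a lattice can be computed from a prescribed trajectory [12]. None of these results guarantees the transfer of a general ILM.

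In this Letter such a guarantee is proved for the conservative envelope model. The ILM is not dragged through the intervening sites. Its energy is drained into a distant impurity whose frequency lies beyond that of the ILM, a range classified as repulsive in Ref. [3]. The initial and final states are both ILMs of the infinite, impurity-free lattice, and the ratio of anharmonicity to coupling is unrestricted.

Without driver and damping, the lattice equations on $\mathbb Z^d$ are

$$m\ddot x_n+[k_{2O}+\delta k_n(t)]x_n+k_{4O}x_n^3+\sum_j\left[k_{2Ij}(x_n-x_{n+j})+k_{4Ij}(x_n-x_{n+j})^3\right]=0. \tag{1}$$

Here $j$ runs over a finite symmetric set that includes the nearest neighbors. The constants $k_{2Ij}>0$ and $k_{4Ij}\ge0$ are even in $j$, $k_{4O}$ has either sign, and $\delta k_n$ is the induced impurity. Put $\sigma=-1$ for an ILM below the band. Put $\sigma=+1$ for one above it, in which case the bonds are assumed to join sites of opposite parity.

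With $m\omega_0^2=k_{2O}+\sum_jk_{2Ij}$ and $x_n=(-\sigma)^{n_1+\dots+n_d}(\psi_ne^{-i\sigma\omega_0t}+\text{c.c.})$, the envelope obeys

$$i\dot\psi=[J+V(t)+M(\psi)]\psi, \tag{2}$$

$$(Jv)_n=\sum_jC_jv_{n+j},\qquad (M(\psi)v)_n=\gamma|\psi_n|^2v_n+\sigma\sum_j\beta_j|\psi_n+\sigma\psi_{n+j}|^2(v_n+\sigma v_{n+j}),$$

where $(C_j,\beta_j,\gamma,V_n)=(k_{2Ij},3k_{4Ij},3\sigma k_{4O},\sigma\,\delta k_n)/2m\omega_0$. The conserved $\ell^2$ norm is set to $\|\psi\|=1$ by rescaling $\gamma$ and $\beta_j$.

For a real profile $u$ and a frequency $\omega$ define

$$A=\omega-J-V-M(u),\qquad B=A-2M(u). \tag{3}$$

A stationary state $ue^{-i\omega t}$ satisfies $Au=0$, and a small perturbation $p+iq$ of it obeys $\dot p=-Aq$, $\dot q=Bp$. A *stable ILM* will mean a stationary state $U$ at $V=0$ with all $U_n>0$, with frequency $\omega_U>\sum_jC_j$, and with $B$ positive definite on $U^\perp$. This is the usual energy criterion [13]. Since a negative direction of $B$ in $U^\perp$ gives exponential growth, the only linearly stable nodeless modes left out are marginal ones.

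The impurity is modeled on the potential that the ILM creates for itself,

$$R_n=(M(U)U)_n/U_n, \tag{4}$$

which is $\gamma U_n^2$ for purely onsite anharmonicity. A *spot* is any finitely supported real potential $S$ that is close to $R$ and slightly stronger:

$$\sup_n|S_n-R_n|<\delta,\qquad \Delta=\langle U,(S-R)U\rangle>0. \tag{5}$$

Since $\langle U,(J+S)U\rangle=\omega_U+\Delta$, its linear impurity mode lies beyond the ILM frequency.

Let $\ell$ be the desired displacement, and let a prime on $U$, $R$, $S$ or $W$ denote translation by $\ell$. The *wall* $W$ is the indicator function of the shell $|\ell|/4<|n|\le|\ell|/3$. The cycle has five stages, each of duration $T$. All of them follow a fixed smooth monotone ramp in $t/T$ whose derivatives vanish at both ends.

1. With $V=-DW$, raise $D$ from $0$ to $D_0=T^{1/8}$. Then abruptly add the spot $S'$ at the destination.
2. Lower the wall, leaving $V=S'$.
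3. Cross-fade, $V=sS+(1-s)S'$, from $s=0$ to $s=1$.
4. With $V=S-DW'$, raise $D$ to $D_0$. Then abruptly remove the spot.
5. Lower the wall, leaving $V=0$.

**Theorem.** *For every stable ILM $U$ there is a $\delta>0$ with the following property. For every spot satisfying Eq. (5) and every sufficiently large $|\ell|$, the solution of Eq. (2) with $\psi(0)=U$ obeys*

$$\min_\theta\|\psi(5T)-e^{i\theta}U'\|\le K/T \tag{6}$$

*for all sufficiently large $T$, with $K$ independent of $T$. The same cycle transfers every ILM in an interval of amplitudes around $U$, and this interval is independent of $\ell$ and $T$.*

The reason for choosing $R$ is that $\sqrt{1-s}\,U$ is stationary in the potential $sR$, and $\sqrt s\,U'$ is stationary in $(1-s)R'$, both at frequency $\omega_U$. The two humps thus stay in resonance, as in targeted energy transfer [14]. Their antiphase combination is the lattice counterpart of the loop-free level of the nonlinear Landau–Zener model [15,9–11] and is related to twisted modes [16]. The proof shows that this level exists as an unbroken stable branch in the infinite lattice, and that the walls allow it to be entered and left.

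Two linear facts are used repeatedly. First, $A$ has negative off-diagonal elements on the bonds and none elsewhere. By the Perron–Frobenius theorem, its lowest eigenvalue is simple and has a strictly positive eigenvector. Second, a symmetric operator that is $\ge c'>0$ on a subspace and $\le-c'$ on the orthogonal complement has an inverse of norm at most $1/c'$. To see this, pair the image of $v_++v_-$ with $v_+-v_-$.

The equation $AU=0$ gives $U_{n+j}\le KU_n$, and hence $|R_n|\le KU_n^2$. Also

$$k=\langle U,RU\rangle=\langle U,(\omega_U-J)U\rangle>0.$$

Let $e$ be $U$ cut off to $|n|\le|\ell|/4$ and normalized, let $e'$ be its translate, and let $Y=\{e,e'\}^\perp$. Put $\eta=\|U-e\|+1/|\ell|$ and $\epsilon=\delta+\eta$. At a given $s$ write

$$u=ae+be'+w\quad(w\in Y),\qquad \omega=\omega_U+\nu,$$

$$h=a^2-(1-s),\qquad h'=b^2-s,\qquad E=|h|+|h'|+|\nu|+\|w\|.$$

For now, $K$ and $O(\cdot)$ depend only on $U$ and the lattice. A radius $r$, then $\delta$, and finally $\eta$ are chosen small.

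The first step is a spectral gap. The operator $\omega_U-J-R$ annihilates $U>0$ and has positive essential spectrum, so it is positive definite on $U^\perp$. The same holds for the operators $A$ and $B$ of the free ILM. By convexity there is a $c>0$ such that

$$\omega_U-J-(1-\lambda)R-\lambda M(U)\quad\text{and}\quad\omega_U-J-(1-\lambda)R-3\lambda M(U)$$

are both $\ge4c$ on $U^\perp$ for all $0\le\lambda\le1$.

Choose cutoffs with $\chi_1^2+\chi_2^2=1$ and slopes $O(1/|\ell|)$, where $\chi_1=1$ for $|n|\le|\ell|/4$ and $\chi_1=0$ for $|n|\ge|\ell|/2$. Because the bonds have finite range,

$$\langle v,Bv\rangle=\sum_i\langle\chi_iv,B\chi_iv\rangle+O(|\ell|^{-2})\|v\|^2,$$

and likewise for $A$. For $v\in Y$ the two pieces are orthogonal to $e$ and $e'$. Up to $O(E+\epsilon)$, the first piece sees the operators above with $\lambda=1-s$, and the second sees their translates with $\lambda=s$. Hence, for $E\le2r$,

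$$A,B\ge2c\ \text{ on }Y,\qquad \|Ae\|+\|Ae'\|=O(E+\epsilon). \tag{7}$$

A wall adds a nonnegative operator that annihilates $e$ and $e'$, so Eq. (7) also holds at every wall height.

Call a normalized stationary state *twisted* if $E\le r$ and $A$ has a negative eigenvalue $-\mu$. By Eq. (7), the spectrum of $A$ below $2c$ then consists of the simple eigenvalues $-\mu$ and $0$, with unit eigenvectors $\phi>0$ and $u$. Let $X$ be their span. The component of $e$ in $X^\perp$ has norm at most $\|Ae\|/2c$, and similarly for $e'$. Thus $X$ is within $O(E+\epsilon)$ of the span of $e$ and $e'$. Since $Be$ and $Be'$ are uniformly bounded, it follows that

$$\mu=O(E+\epsilon),\qquad B\ge c\ \text{ on }X^\perp,\qquad \alpha,\alpha'\le K(E+\epsilon)^2, \tag{8}$$

where $\alpha=\langle e,Ae\rangle$ and $\alpha'=\langle e',Ae'\rangle$. The last inequality uses $A\le0$ on $X$.

To show that a twisted state is nondegenerate, split it into positive and negative parts, $u=u_+-u_-$. Both are nonzero because $u\perp\phi$. From $Au=0$,

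$$\langle u_\pm,Au_\pm\rangle=\langle u_+,Au_-\rangle\le-{\sum}^*C_j|u_nu_{n+j}|,$$

where the starred sum is over the bonds on which $u$ changes sign. The normalized parts therefore lie within $\sqrt{\mu/2c}$ of $X$. They are orthogonal and nonnegative, so one is close to $e$ and the other is close to $e'$.

This has two consequences. The numbers $Q_\pm=\langle u_\pm,M(u_\pm)u_\pm\rangle$ are positive, because $k>0$. Also $u$ is small at both ends of a starred bond, because each part vanishes at one end and $U_{n+j}\le KU_n$.

Choose $f_\pm>0$, with $f_++f_-=1$, so that $v=f_+u_++f_-u_-$ is orthogonal to $u$. Expanding bond by bond gives

$$\langle v,Bv\rangle\le-2f_+^2Q_+-2f_-^2Q_--{\sum}^*|u_nu_{n+j}|\left[C_j-K(u_n^2+u_{n+j}^2)\right]<0. \tag{9}$$

Let $B_\perp$ be the compression of $B$ to $u^\perp$. It is positive definite on the hyperplane $X^\perp$ and negative on $v$. Hence it is invertible and has exactly one negative eigenvalue.

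A twisted state is thus a saddle of the energy, but its linearized motion has a positive conserved form. With inverses taken on $u^\perp$, define

$$G=B_\perp-c^2A^{-1},\qquad F=A-c^2B_\perp^{-1},\qquad \mathcal E=\langle p,Gp\rangle+\langle q,Fq\rangle. \tag{10}$$

Since $AG=FB_\perp$, the flow $\dot p=-Aq$, $\dot q=B_\perp p$ conserves $\mathcal E$.

On $X^\perp$ one has $G\ge c/2$, while $\langle\phi,G\phi\rangle\ge c^2/\mu-K$. The coupling between these subspaces is at most $2\|M(u)\|$. Because $\mu$ is small, $G\ge c/4$. Eliminating either row of the block operator $\begin{pmatrix}B_\perp&c\\c&A\end{pmatrix}$ shows that $G\oplus A$ and $B_\perp\oplus F$ are congruent. Both $A$ and $B_\perp$ are invertible with one negative direction, so $F$ is positive definite. Explicitly,

$$F^{-1}=A^{-1}+c^2A^{-1}G^{-1}A^{-1}. \tag{11}$$

The next estimate prevents a branch of twisted states from leaving the region $E\le r$ during the cross-fade. It is uniform in $s$, including the two ends, where one hump is almost empty. Let $\approx$ denote equality up to $O(E^2+\epsilon)$. Normalization and the components of $Au=0$ along $e$, $e'$ and $Y$ give

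$$h+h'\approx0,\qquad a\alpha\approx0,\qquad b\alpha'\approx0,\qquad B_Yw\approx h\xi. \tag{12}$$

Here $B_Y$ is the compression of $B$ to $Y$, and $\xi$ is the projection of $aRe-bR'e'$ on $Y$. The identity $\langle e,M(u)e\rangle=\langle u,M(e)u\rangle$ gives

$$\alpha\approx\nu-hk-2a\langle Re,w\rangle,\qquad \alpha'\approx\nu-h'k-2b\langle R'e',w\rangle.$$

Subtracting,

$$\alpha'-\alpha\approx-2h'\left[k+\langle\xi,B_Y^{-1}\xi\rangle\right], \tag{13}$$

and the bracket is at least $k$.

Suppose $s\le1/2$; the other case is symmetric. Then $a^2\ge1/4$, so $\alpha\approx0$. The upper bound on $\alpha'$ in Eq. (8) yields $h'\ge-K(E^2+\epsilon)$. If $h'>0$, then $b^2\ge h'$, and $b\alpha'\approx0$ yields $h'^{3/2}\le K(E^2+\epsilon)$. In either case $|h'|\le K(E^2+\epsilon)^{2/3}$. The same bound follows in turn for $h$, $w$ and $\nu$, so

$$E\le K(E^{4/3}+\epsilon^{2/3}).$$

With $Kr^{1/3}\le1/2$, every twisted state of the cross-fade satisfies

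$$E\le2K\epsilon^{2/3}<r/2. \tag{14}$$

The states for the wall stages are constructed directly. For $V=-DW$ and for $V=S'-DW$, the pair $(e,\omega_U)$ solves the stationary equation up to $O(\eta)$, uniformly in $D\ge0$. With the spot off, $A,B\ge2c$ on $e^\perp$. With the spot on, $B\ge2c$ on $Y$ and $\langle e',Be'\rangle=-\Delta+O(\eta)$. In both cases the equation linearized at fixed norm has an inverse of size $O(1/\Delta)$, and the nonlinear terms do not involve $D$.

For $\eta\ll\Delta^2$, the contraction mapping theorem therefore gives smooth branches $u_{\rm off}(D)$ and $u_{\rm on}(D)$ within $O(\eta/\Delta)$ of $e$. Each is unique in a ball with radius proportional to $\Delta$, so $u_{\rm off}(0)=U$.

On $u_{\rm on}$ one has $\langle e',Ae'\rangle\le-\Delta/2$, so this state is twisted with $\mu\ge\Delta/2$. On $u_{\rm off}$, replace Eq. (10) by $G=B_\perp$, $F=A$. On both branches, using Eq. (11) for the first, the inverses of $A$, $B_\perp$, $G$ and $F$ are bounded uniformly in $D$. From here on, constants in the wall estimates may depend on $S$ and $\ell$, but not on $D$.

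At large $D$ the two branches almost coincide. Divide the inner part of the wall into 14 consecutive shells of thickness $\max|j|$, which is possible for large $|\ell|$. Let $N_i$ be the norm of $u_{\rm off}$ on shell $i$, with $N_0=1$. Let $v_i$ be its restriction to that shell and all sites beyond it. Pairing $Au_{\rm off}=0$ with $v_i$ gives

$$c\|v_i\|^2+DN_i^2\le KN_iN_{i-1}.$$

Thus $N_i\le(K/D)^i$ and $\|S'u_{\rm off}\|\le K\|v_{14}\|=O(D^{-13})$. This is the residual of $u_{\rm off}$ in the equation with the spot on, so

$$\|u_{\rm on}(D)-u_{\rm off}(D)\|=O(D^{-13}). \tag{15}$$

Interchanging origin and destination gives the branches near $e'$ for stages 4 and 5.

It remains to join the two sides. The twisted states of the cross-fade form a compact set. Indeed, by Eq. (7) the $Y$ equation makes $w$ a Lipschitz function of $(a,b,\nu,s)$ on this set. A limit of such states has two nonpositive eigenvalues of $A$, counted with multiplicity. The lowest is simple, so the limit is again twisted. Invertibility of $B_\perp$, Eq. (14) and the implicit function theorem now continue every twisted state smoothly over $0\le s\le1$.

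At $s=1/2$, Eq. (14) and the location of $u_\pm$ place every twisted state within $O(\epsilon^{2/3})$ of $\pm(e-e')/\sqrt2$. At this profile $B\ge2c$ on $Y$, and its expectation in $(e+e')/\sqrt2$ is $-k+O(\epsilon)$. The stationary state is therefore unique in a ball whose radius is independent of $\epsilon$. Hence the branch leaving $u_{\rm on}(0)$ at $s=0$ coincides, up to sign, with the one leaving its counterpart at $s=1$.

The time-dependent solution is now compared with these branches by an adiabatic expansion; for related expansions see Refs. [17,18]. Constants may also depend on the ramp, but not on $T$. In a wall stage put $\kappa=D_0/T$. Derivatives of the branch with respect to $D$ are uniformly bounded, so its $i$th time derivative is $O(\kappa^i)$. Define

$$q_1=-A^{-1}\dot u,\qquad Bp_2+\omega_2u=\dot q_1+M(q_1)u,\qquad 2\langle u,p_2\rangle=-\|q_1\|^2.$$

The norm of $u+iq_1+p_2$ is $1+O(\kappa^4)$; let $\Phi$ be its normalization. In the frame rotating at $\omega+\omega_2$, $\Phi$ solves Eq. (2) up to $O(\kappa^3)$. At both ends of the stage $\Phi=u$.

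Write $\psi=e^{-i\vartheta}(\Phi+z)$, with $z=p+iq$ and $\vartheta$ fixed by $\langle u,q\rangle=0$. Conservation of the norm gives $\langle u,p\rangle=O[(\|\Phi-u\|+\|z\|)\|z\|]$. Differentiating the phase condition and using $Bu=-2M(u)u$ gives $\dot\vartheta-\omega-\omega_2=O(\|z\|+\kappa^3)$. Apart from multiples of $u$, the equations $\dot p=-Aq$, $\dot q=B_\perp p$ then hold with remainders

$$O\!\left[(\|q_1\|+\kappa^2)\|z\|+\|z\|^2+\kappa^3\right]. \tag{16}$$

Here all operators on $u^\perp$ are extended by zero along $u$. The quantity $y=\sqrt{\mathcal E}$ satisfies $\|z\|/K\le y\le K\sqrt{1+D}\,\|z\|$.

The dependence of $\mathcal E$ on $D$ must also be controlled. Restricting the defining equations to the wall shows that $Wu$, $WA^{-1}$ and $WB_\perp^{-1}$ are $O(1/D)$. Therefore $\partial_Du=-B_\perp^{-1}Wu$ is $O(D^{-2})$, as are $\partial_D\omega$, $\partial_DA^{-1}$ and $\partial_DB_\perp^{-1}$. Hence

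$$\|q_1\|\le\frac{K|\dot D|}{(1+D)^2},\qquad \partial_D\mathcal E=\|Wz\|^2+O\!\left(\frac{\|z\|^2}{(1+D)^2}\right).$$

On $u^\perp$ the form $\mathcal E-D\|Wz\|^2$ is uniformly bounded, and it is uniformly positive definite on vectors that vanish on the wall. Any $z\perp u$ is within $K\|Wz\|$ of such a vector: remove $Wz$ and restore orthogonality with a multiple of $e$. Completing the square gives $\mathcal E\ge(D-K)\|Wz\|^2$ on $u^\perp$. Together with Eq. (16) and $Wu=O(1/D)$, this yields

$$\dot y\le|\dot D|\left[\frac1{2(1+D)}+\frac K{(1+D)^{3/2}}\right]y+K\sqrt{D_0}\,(\kappa^2y+y^2+\kappa^3). \tag{17}$$

Now $T=D_0^8$ and $\kappa^3T=D_0^{-13}$. As long as $y\le D_0^{-17/2}$, Gronwall's inequality gives

$$y\le KD_0\left(\|z_{\rm in}\|+D_0^{-13}\right), \tag{18}$$

where $z_{\rm in}$ is the error at the start of the stage. The cross-fade is a fixed compact path, so the same calculation with $\kappa=1/T$ gives $y\le K(\|z_{\rm in}\|+T^{-2})$. Each abrupt switch adds $O(D_0^{-13})$ by Eq. (15).

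The errors after the five stages are consequently at most of order $D_0^{-12}$, $D_0^{-11}$, $D_0^{-11}$, $D_0^{-10}$ and $D_0^{-9}$. For large $T$ all are below $D_0^{-17/2}$, which justifies the assumed bound on $y$. Since $D_0^{-9}\le1/T$, Eq. (6) follows.

Finally, the implicit function theorem places $U$ in a smooth family of stable ILMs labeled by the unscaled norm. Because $|R_n|\le KU_n^2$, the potential $R$ varies continuously in the supremum norm along this family. Every estimate above is locally uniform on the family, and the conditions (5) are open. The same cycle thus works for an interval of amplitudes, which completes the proof.

Short displacements follow from the theorem, because every lattice vector is the sum of two long ones. One fixes the second cycle and then makes the first accurate enough, using continuous dependence on the initial state. The result also carries over to Eq. (1) in the narrow-band limit. For a fixed cycle, the terms omitted from Eq. (2) oscillate at $2\omega_0$ and $4\omega_0$. An integration by parts and Gronwall's inequality bound their effect by $O(1/\omega_0)$. A damping time $\tau$ similarly adds an error $O(1/\tau)$.

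Slowly varied onsite impurities can thus relocate a stable ILM however strongly it is pinned, with a loss that tends to zero without fine tuning. Since a uniform shift of $V$ changes only the overall phase, heating alone can produce both the spot and the walls. The price is time: the energy passes through the tails of the mode, so the required $T$ is expected to grow exponentially with $|\ell|$. The constants have not been evaluated, the driven steady state has not been treated, and no claim is made that existing cantilever arrays have a sufficient quality factor. Within the envelope model, the theorem establishes a general form of impurity control of the kind anticipated in Ref. [3].

**References**

[1] Sievers A.J. and Takeno S., *Phys. Rev. Lett.*, **61** (1988) 970.

[2] MacKay R.S. and Aubry S., *Nonlinearity*, **7** (1994) 1623.

[3] Sato M., Hubbard B.E., Sievers A.J., Ilic B., and Craighead H.G., *Europhys. Lett.*, **66** (2004) 318.

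[4] Kimura M. and Hikihara T., *Nonlinear Theory and Its Applications, IEICE*, **3** (2012) 233.

[5] Sato M. *et al.*, *Chaos*, **25** (2015) 013103.

[6] Brazhnyi V.A. and Malomed B.A., arXiv:1107.0637 (2011).

[7] Jürgensen M., Mukherjee S., and Rechtsman M.C., *Nature*, **596** (2021) 63.

[8] Tuloup T., Bomantara R.W., and Gong J., arXiv:2205.10978 (2022).

[9] Nesterenko V.O., Novikov A.N., de Souza Cruz F.F., and Lapolli E.L., arXiv:0809.5012 (2008).

[10] Barak A., Lamhot Y., Friedland L., and Segev M., *Phys. Rev. Lett.*, **103** (2009) 123901.

[11] Ottaviani C., Ahufinger V., Corbalán R., and Mompart J., *Phys. Rev. A*, **81** (2010) 043621.

[12] Masuda S. and Rice S.A., arXiv:1311.2027 (2013).

[13] Grillakis M., Shatah J., and Strauss W., *J. Funct. Anal.*, **74** (1987) 160.

[14] Kopidakis G., Aubry S., and Tsironis G.P., *Phys. Rev. Lett.*, **87** (2001) 165501.

[15] Wu B. and Niu Q., *Phys. Rev. A*, **61** (2000) 023402.

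[16] Pelinovsky D.E., Kevrekidis P.G., and Frantzeskakis D.J., *Physica D*, **212** (2005) 1.

[17] Fermanian Kammerer C. and Joye A., arXiv:1906.11069 (2019).

[18] Bachmann S. and Schraven S., arXiv:2611.02231 (2026).
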